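\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\def\Tr{{\rm Tr}\,}
\def\diag{{\rm diag}}
\def\Md{\mathcal M}

\begin{document}

\title{Flat connections, commuting matrices and Wigner-Yanase-Dyson metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
{\small Jen\v cov\'a proved that the connection induced by a relative
$g$-entropy on the positive definite matrices is flat exactly when it is an
$\alpha$-connection, and that the metric is then a Wigner-Yanase-Dyson metric.
We give a short proof in which no curvature tensor is computed. The geodesics
issuing from the identity consist of commuting matrices, so they are the
classical ones, and a flat connection is determined by these geodesics. The
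argument also covers other unitarily invariant extensions of the classical
divergences.}

\section{Introduction.}

The basic structures of classical information geometry are the Fisher metric
and the $\alpha$-connections \cite{amari}. On the positive measures over a
finite set, the $\alpha$-connection is flat, and affine coordinates are
obtained by applying the function
\begin{equation}\label{eq:f}
f_{\alpha}(x)=\begin{cases}
\frac2{1-\alpha}\,x^{\frac{1-\alpha}2}, & \alpha\neq 1,\\
\log x, & \alpha=1
\end{cases}
\end{equation}
to each weight. Eguchi \cite{eguchi} showed how to derive a metric and a
connection from a contrast functional. If the functional is
$\sum_ip_ig(q_i/p_i)$, with $g(1)=0$ and $g''(1)=1$, one gets the Fisher metric
and the $\alpha$-connection with
\begin{equation}\label{eq:alpha}
\alpha=2g'''(1)+3,
\end{equation}
see \cite{amari}. In particular, every $g$ leads to a flat connection.

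For positive definite matrices, the corresponding functionals are Petz's
relative $g$-entropies \cite{petz86}, with $g$ operator convex. Lesniewski and
Ruskai \cite{leru} showed that they produce all the monotone metrics of
\cite{petz96}. The induced connection $\nabla^{(g)}$ now depends on much more
than $g'''(1)$, and it is rarely flat. Jen\v cov\'a
\cite[Theorem 8.1]{jencova} proved that it is flat if and only if it is the
connection $\nabla^{(\alpha)}$ with the affine coordinate
$f_{\alpha}(\rho)$. Her proof also determines $g$ up to a linear term and
shows that the metric belongs to the Wigner-Yanase-Dyson (WYD) family.

In \cite{jencova}, flatness is split into two tensor identities with the help
of Lauritzen's notion of conjugate symmetry. These are expanded in divided
differences and evaluated on a basis, a step for which symbolic software is
recommended there. The resulting differential equations, of second and third
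order, are then solved. We know of no other proof. The related results of
Grasselli and Streater \cite{grastre}, Grasselli \cite{grasselli} and
\cite[Theorem 3.1]{jencova} take the $\alpha$-connections as given and
determine the metric.

Our proof rests on the fact that every matrix commutes with the identity $I$.
By unitary invariance, the classical $\alpha$-geodesic from $I$ to any $\rho$
is a geodesic of $\nabla^{(g)}$, whatever $g$ is. Thus $f_{\alpha}(\rho)$ is
always a normal coordinate at $I$. For a flat connection, normal coordinates
are affine, and the theorem follows.

The ingredients have precedents. The statement on normal coordinates is
textbook material \cite{kono}. A path of commuting matrices from $I$ to $\rho$
is used to identify a potential in the proof of \cite[Theorem 3.1]{jencova}.
Hiai and Petz \cite[Lemma 3.2]{hipe} found that, for a class of invariant
metrics, shortest paths to $I$ run through commuting matrices. Lesniewski
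\cite{lesniewski} classifies the monotone metrics of constant curvature on
states by using polar coordinates about the maximally mixed state of a qubit,
and totally geodesic fixed point sets of unitary groups in higher dimensions.
The last two arguments concern metric connections only.

Sections \ref{section:manifold} and \ref{section:entropy} contain the
definitions, together with the standard facts on operator convex functions and
monotone metrics that we quote. In Section \ref{section:geodesics}, we find the
geodesics through $I$. The theorem is proved in Section \ref{section:flat},
where we also recover $g$ by rotating a single projection. Finally, the same
argument shows that flatness singles out the $\alpha$-connections and the WYD
metrics in a class of functionals wider than the relative $g$-entropies.

\section{The manifold and the $\alpha$-connections.}\label{section:manifold}

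We write $\Md_h$ for the real vector space of hermitian $n\times n$ matrices
and $\Md$ for the open convex cone of positive definite ones. Tangent vectors
to $\Md$, as well as constant vector fields, are identified with elements of
$\Md_h$. The first two derivatives of a map $\Phi$ on $\Md$ are denoted by
$d\Phi$ and $d^2\Phi$.

An affine connection $\nabla$ is described by the bilinear maps
$\Gamma_{\rho}(X,Y)=(\nabla_XY)(\rho)$, where $X,Y$ are constant vector fields.
It is torsion-free if $\Gamma_{\rho}$ is symmetric, and flat if both its
torsion and its curvature vanish. The acceleration of a curve $\rho_t$ is
$$
\nabla_{\dot\rho_t}\dot\rho_t=\ddot\rho_t+\Gamma_{\rho_t}(\dot\rho_t,\dot\rho_t),
$$
and geodesics are the curves with zero acceleration.

The function (\ref{eq:f}) has derivative $f_{\alpha}'(x)=x^{-(1+\alpha)/2}$ and
maps $(0,\infty)$ onto an open interval. Hence
$\ell_{\alpha}(\rho)=f_{\alpha}(\rho)$ is a diffeomorphism of $\Md$ onto an
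open subset of $\Md_h$. The $\alpha$-connection $\nabla^{(\alpha)}$ is the
pull-back by $\ell_{\alpha}$ of the trivial connection of $\Md_h$. It is flat,
and it is characterized by
\begin{equation}\label{eq:alphaconn}
d\ell_{\alpha}(\Gamma^{(\alpha)}(X,Y))=d^2\ell_{\alpha}(X,Y).
\end{equation}
The WYD metric with parameter $\alpha\in[-3,3]$ is
$$
\lambda^{(\alpha)}(X,Y)=\Tr d\ell_{\alpha}(X)\,d\ell_{-\alpha}(Y).
$$
The value $\alpha=0$ gives the Wigner-Yanase metric, and both $\alpha=1$ and
$\alpha=-1$ give the Bogoliubov-Kubo-Mori metric.

\section{Contrast functionals and relative $g$-entropies.}\label{section:entropy}

We first recall Eguchi's construction. A smooth function
$\phi:\Md\times\Md\to\mathbb R$ will be called regular if
\begin{equation}\label{eq:metric}
\lambda^{\phi}_{\sigma}(X,Z)=-\frac{\partial^2}{\partial s\,\partial u}
\phi(\sigma+sX,\sigma+uZ)\Big|_{s=u=0}
\end{equation}
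is a Riemannian metric. A torsion-free connection $\nabla^{\phi}$ is then
defined by
\begin{equation}\label{eq:conn}
\lambda^{\phi}_{\sigma}(\Gamma^{\phi}_{\sigma}(X,Y),Z)=
-\frac{\partial^3}{\partial s\,\partial t\,\partial u}
\phi(\sigma+sX+tY,\sigma+uZ)\Big|_{s=t=u=0}.
\end{equation}
Terms of $\phi$ that depend on only one of its arguments contribute to neither
formula. If $\rho_t$ is a smooth curve with $\rho_{t_0}=\sigma$ and $A$ is its
acceleration at $t_0$, then (\ref{eq:metric}), (\ref{eq:conn}) and the chain
rule give
\begin{equation}\label{eq:acc}
\lambda^{\phi}_{\sigma}(A,Z)=-\frac{\partial^3}{\partial t^2\,\partial u}
\phi(\rho_t,\sigma+uZ)\Big|_{t=t_0,\,u=0},\qquad Z\in\Md_h.
\end{equation}
The functional $\hat\phi(\rho,\sigma)=\phi(\sigma,\rho)$ induces the same
metric $\lambda=\lambda^{\phi}$. Differentiating (\ref{eq:metric}) in $\sigma$,
we see that the two connections are dual:
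\begin{equation}\label{eq:dual}
X\lambda(Y,Z)=\lambda(\nabla^{\phi}_XY,Z)+\lambda(Y,\nabla^{\hat\phi}_XZ).
\end{equation}

As in \cite{jencova}, $G$ denotes the class of operator convex functions on
$(0,\infty)$ normalized by $g(1)=0$, $g''(1)=1$. By the standard integral
representation (see \cite[Section 2.1]{leru}, with $\tau=1/(1+s)$), its
elements are the functions
\begin{equation}\label{eq:integral}
g(u)=g'(1)(u-1)+\frac12\int_{[0,1]}\frac{(u-1)^2}{1+\tau(u-1)}\,d\nu(\tau),
\end{equation}
where $\nu$ is a probability measure. In particular, they are real analytic. We
call the number (\ref{eq:alpha}) the parameter of $g$. The function
$\hat g(u)=ug(1/u)$ is again in $G$, and $\hat g''(u)=u^{-3}g''(1/u)$ shows
that its parameter is $-\alpha$.

Put $\Delta_{\sigma,\rho}(B)=\sigma B\rho^{-1}$. The relative $g$-entropy is
the smooth function
$$
H_g(\rho,\sigma)=\Tr\rho^{1/2}g(\Delta_{\sigma,\rho})(\rho^{1/2}).
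$$
Let $\rho=\sum_ir_iP_i$ and $\sigma=\sum_js_jQ_j$, where $\{P_i\}$ and
$\{Q_j\}$ are families of orthogonal projections, each with sum $I$. As
$\Delta_{\sigma,\rho}$ multiplies $Q_jP_i$ by $s_j/r_i$, we have
\begin{equation}\label{eq:spectral}
H_g(\rho,\sigma)=\sum_{i,j}r_i\,g(s_j/r_i)\,\Tr P_iQ_j.
\end{equation}
Thus $H_{\hat g}(\rho,\sigma)=H_g(\sigma,\rho)$, and adding $c(u-1)$ to $g$
only adds $c\,\Tr(\sigma-\rho)$ to $H_g$.

The functional $H_g$ is regular. We denote its metric and connection by
$\lambda^{(g)}$ and $\nabla^{(g)}$. Explicitly \cite[Section 2.3]{leru},
$$
\lambda^{(g)}_{\sigma}(X,Z)=\Tr X\,k(\Delta_{\sigma,\sigma})(Z)\,\sigma^{-1},
\qquad k(u)=\frac{g(u)+\hat g(u)}{(u-1)^2}>0,\quad k(1)=1.
$$
These are the normalized monotone metrics, and each of them comes from some $g$
with $g=\hat g$ \cite{petz96,leru}. From the explicit formula, we will need
only that
\begin{equation}\label{eq:fisher}
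\lambda^{(g)}_{\sigma}(X,Z)=\Tr XZ\sigma^{-1}\quad\mbox{if } Z\sigma=\sigma Z.
\end{equation}

\begin{example}\label{example:alpha}
For $\alpha\in[-3,3]$, the functions
$$
g_{\alpha}(u)=\begin{cases}
\frac4{1-\alpha^2}\big(\frac{1+u}2-u^{\frac{1+\alpha}2}\big), & \alpha\neq\pm1,\\
-\log u, & \alpha=-1,\\
u\log u, & \alpha=1
\end{cases}
$$
are operator convex \cite[Chapter V]{bhatia}. Since
$g_{\alpha}''(u)=u^{(\alpha-3)/2}$, the function $g_{\alpha}$ lies in $G$ and
has parameter $\alpha$. Moreover, $\hat g_{\alpha}=g_{-\alpha}$. These functions
give Hasegawa's $\alpha$-divergences \cite{hasegawa}, for which it is known that
\begin{equation}\label{eq:hasegawa}
\lambda^{(g_{\alpha})}=\lambda^{(\alpha)},\qquad
\nabla^{(g_{\alpha})}=\nabla^{(\alpha)}.
\end{equation}
Let us verify this. In each of the three cases, $xg_{\alpha}(y/x)$ is the sum
of $-f_{\alpha}(x)f_{-\alpha}(y)$, a function of $x$ and a function of $y$. By
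(\ref{eq:spectral}), we may therefore replace $H_{g_{\alpha}}(\rho,\sigma)$
with $-\Tr\ell_{\alpha}(\rho)\ell_{-\alpha}(\sigma)$. Then (\ref{eq:metric})
becomes the definition of $\lambda^{(\alpha)}$, and by (\ref{eq:alphaconn}) the
right hand side of (\ref{eq:conn}) is
$$
\Tr d^2\ell_{\alpha}(X,Y)\,d\ell_{-\alpha}(Z)=
\lambda^{(\alpha)}(\Gamma^{(\alpha)}(X,Y),Z).
$$
\end{example}

\section{Geodesics through the identity.}\label{section:geodesics}

For $\rho\in\Md$, the $\alpha$-segment from $I$ to $\rho$ is the curve
$$
\rho_t=f_{\alpha}^{-1}\big((1-t)f_{\alpha}(I)+tf_{\alpha}(\rho)\big),
\qquad t\in[0,1].
$$
All its points are diagonal in an eigenbasis of $\rho$. We will show that it is
a geodesic of $\nabla^{(g)}$ in the whole of $\Md$, and not just within the
diagonal matrices. Only two properties of $\phi=H_g$ are needed, and both are
visible in (\ref{eq:spectral}):
\begin{enumerate}
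\item[(a)] $\phi(U\rho U^*,U\sigma U^*)=\phi(\rho,\sigma)$ for every unitary $U$,
\item[(b)] $\phi(\rho,\sigma)=\sum_ir_ig(s_i/r_i)$ for $\rho=\diag(r_i)$,
$\sigma=\diag(s_i)$.
\end{enumerate}

\begin{prop}\label{prop:geodesic}
Let $g\in G$ have parameter $\alpha$ and let $\phi$ be a regular functional
satisfying {\rm (a)} and {\rm (b)}. Then every $\alpha$-segment from $I$ is a
geodesic of $\nabla^{\phi}$.
\end{prop}

\begin{proof}
By (a), we may assume that $\rho_t=\diag(x_i(t))$. Fix $t_0$ and put
$\sigma=\rho_{t_0}$. The derivative of $\phi(\rho_t,\sigma+uZ)$ at $u=0$ is
linear in $Z$. By (a), it does not change if $Z$ is replaced by $UZU^*$ with
$U=\diag(\pm1,\dots,\pm1)$. The average of these $2^n$ matrices $UZU^*$ is the
diagonal part of $Z$. Hence (b) gives, for all $Z=(z_{ij})\in\Md_h$,
$$
\frac{\partial}{\partial u}\phi(\rho_t,\sigma+uZ)\Big|_{u=0}=
\sum_ig'\Big(\frac{x_i(t_0)}{x_i(t)}\Big)z_{ii}.
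$$
We differentiate twice in $t$ and use $g''(1)=1$. By (\ref{eq:acc}), the
acceleration $A$ at $t_0$ satisfies
$$
\lambda^{\phi}_{\sigma}(A,Z)=\sum_i\frac{z_{ii}}{x_i}
\Big\{\ddot x_i-\big(g'''(1)+2\big)\frac{\dot x_i^2}{x_i}\Big\}\Big|_{t=t_0}.
$$
On the other hand, $f_{\alpha}(x_i(t))$ is affine in $t$, so that
$$
0=\frac{d^2}{dt^2}f_{\alpha}(x_i)=f_{\alpha}'(x_i)
\Big\{\ddot x_i-\frac{1+\alpha}2\,\frac{\dot x_i^2}{x_i}\Big\}.
$$
The two expressions in braces are equal by (\ref{eq:alpha}). Thus
$\lambda^{\phi}_{\sigma}(A,Z)=0$ for all $Z$, and $A=0$.
\end{proof}

\section{Flat connections.}\label{section:flat}

The first lemma is the fact on normal coordinates mentioned in the
Introduction, in the global form that we need.

\begin{lemma}\label{lemma:rigid}
Let $\nabla$ be a flat connection on $\Md$ for which all $\alpha$-segments from
$I$ are geodesics. Then $\nabla=\nabla^{(\alpha)}$.
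\end{lemma}

\begin{proof}
Since the curvature vanishes and $\Md$ is convex, parallel transport does not
depend on the path. So the identity map of $\Md_h$, viewed as an
$\Md_h$-valued covector at $I$, extends to a parallel $\Md_h$-valued 1-form
$\omega$. This means that $X\omega(Y)=\omega(\Gamma(X,Y))$ for constant $X,Y$.
As $\Gamma$ is symmetric, $\omega$ is closed. Hence $\omega=d\Phi$ for a map
$\Phi:\Md\to\Md_h$, which we normalize by $\Phi(I)=f_{\alpha}(I)$, and
\begin{equation}\label{eq:affine}
d\Phi(\Gamma(X,Y))=d^2\Phi(X,Y).
\end{equation}
Let $\rho_t$ be the $\alpha$-segment from $I$ to $\rho$. By (\ref{eq:affine}),
$$
\frac{d^2}{dt^2}\Phi(\rho_t)=d\Phi(\nabla_{\dot\rho_t}\dot\rho_t)=0.
$$
Thus $\Phi(\rho_t)$ and $f_{\alpha}(\rho_t)$ are both affine in $t$. At $t=0$
they have the same value and, since $f_{\alpha}'(1)=1$, the same derivative
$\dot\rho_0$. Taking $t=1$, we get $\Phi=\ell_{\alpha}$. Now (\ref{eq:affine})
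is the equation (\ref{eq:alphaconn}) that characterizes $\nabla^{(\alpha)}$.
\end{proof}

The second lemma is needed only to identify the function $g$.

\begin{lemma}\label{lemma:recover}
For $n\geq2$, the connection $\nabla^{(g)}$ determines $g\in G$ up to a
multiple of $u-1$.
\end{lemma}

\begin{proof}
Let $P_t$ be the projection onto the vector $(\cos t,\sin t,0,\dots,0)$ and let
$P=P_0$. Fix $x>0$ and put $\rho_t=I+(x-1)P_t$. Since $\Tr P_tP=\cos^2t$,
formula (\ref{eq:spectral}) reads
$$
H_g(\rho_t,\rho_0+uP)=xg(1+u/x)\cos^2t+\big\{xg(1/x)+g(x+u)\big\}\sin^2t.
$$
The derivative at $u=0$ is $g'(1)\cos^2t+g'(x)\sin^2t$. If $A$ is the
acceleration of $\rho_t$ at $t=0$, then (\ref{eq:fisher}) and (\ref{eq:acc})
yield
$$
x^{-1}\Tr AP=\lambda^{(g)}_{\rho_0}(A,P)=2\big(g'(1)-g'(x)\big).
$$
The left hand side depends only on $x$ and on the connection. So the connection
determines $g'$ up to a constant, and $g(1)=0$.
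\end{proof}

Jen\v cov\'a's theorem follows at once.

\begin{theorem}\label{theorem:main}
The parameter $\alpha=2g'''(1)+3$ of any $g\in G$ lies in $[-3,3]$, and the
following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\nabla^{(g)}$ is flat,
\item[(ii)] $\nabla^{(g)}=\nabla^{(\alpha)}$.
\end{enumerate}
If $n\geq2$, they are also equivalent to
\begin{enumerate}
\item[(iii)] $g(u)=g_{\alpha}(u)+c(u-1)$ for some $c\in\mathbb R$.
\end{enumerate}
When {\rm (iii)} holds, $\lambda^{(g)}=\lambda^{(\alpha)}$ and the dual of
$\nabla^{(g)}$ is $\nabla^{(-\alpha)}$.
\end{theorem}

\begin{proof}
From (\ref{eq:integral}), $g'''(1)=-3\int\tau\,d\nu(\tau)\in[-3,0]$, so that
$\alpha\in[-3,3]$. Proposition \ref{prop:geodesic} and Lemma \ref{lemma:rigid}
give (i)$\implies$(ii). The converse holds because $\nabla^{(\alpha)}$ is flat.

By (\ref{eq:hasegawa}), condition (ii) says that
$\nabla^{(g)}=\nabla^{(g_{\alpha})}$, which implies (iii) by Lemma
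\ref{lemma:recover}. The term $c(u-1)$ changes neither the metric nor the
connections. Hence (iii) implies (ii) and the last assertion, by
(\ref{eq:hasegawa}), (\ref{eq:dual}) and $\hat g_{\alpha}=g_{-\alpha}$.
\end{proof}

The consequences drawn in \cite{jencova} are obtained as follows.

\begin{coro}
Let $n\geq2$ and let $\lambda$ be a normalized monotone metric.
\begin{enumerate}
\item[(i)] Some relative $g$-entropy induces $\lambda$ together with a pair of
dual flat connections if and only if $\lambda$ is a WYD metric.
\item[(ii)] The metric connection of $\lambda$ is flat if and only if
$\lambda=\lambda^{(0)}$.
\item[(iii)] For $0<p<1$, the connection $p\nabla^{(-1)}+(1-p)\nabla^{(1)}$ is
not flat.
\end{enumerate}
\end{coro}

\begin{proof}
Part (i) follows from Theorem \ref{theorem:main} and Example
\ref{example:alpha}.

For (ii), write $\lambda=\lambda^{(g)}$ with $g=\hat g$, so that $g$ has
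parameter $0$. By (\ref{eq:dual}), $\nabla^{(g)}$ is the metric connection. If
it is flat, the theorem gives $\lambda=\lambda^{(0)}$. Conversely,
$\lambda^{(0)}$ is the pull-back of a Euclidean metric by $\ell_0$.

For (iii), let $g=pg_{-1}+(1-p)g_1$. Since $g_{-1}$ and $g_1$ induce the same
metric, (\ref{eq:conn}) shows that $\nabla^{(g)}$ is the given mixture. But
$g''(u)=pu^{-2}+(1-p)u^{-1}$ is not a power of $u$, so condition (iii) of the
theorem fails.
\end{proof}

Proposition \ref{prop:geodesic} is not confined to the relative $g$-entropies.
It covers, for example, the functionals
$\Tr\rho\,g(\rho^{-1/2}\sigma\rho^{-1/2})$ of Petz and Ruskai \cite{peru},
which in general lie outside that class \cite{leru}. We close with the
corresponding extension of the theorem. Its last step, from duality of the
$\pm\alpha$-connections to the WYD metric, is a variant of the results in
\cite{grastre,grasselli} and \cite[Theorem 3.1]{jencova}.

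\begin{coro}
Let $g\in G$ have parameter $\alpha$ and let $\phi$ be a regular functional
satisfying {\rm (a)} and {\rm (b)}. Then $\nabla^{\phi}$ is flat if and only if
$\nabla^{\phi}=\nabla^{(\alpha)}$. In that case
$\nabla^{\hat\phi}=\nabla^{(-\alpha)}$ and $\lambda^{\phi}=\lambda^{(\alpha)}$.
\end{coro}

\begin{proof}
The equivalence follows from Proposition \ref{prop:geodesic} and Lemma
\ref{lemma:rigid} as before. Suppose that $\nabla^{\phi}$ is flat. By
(\ref{eq:dual}), the frame $\lambda^{\phi}$-dual to a $\nabla^{\phi}$-parallel
frame is $\nabla^{\hat\phi}$-parallel, so $\nabla^{\hat\phi}$ is flat too. As
$\hat\phi$ satisfies (a) and (b) with $\hat g$ in place of $g$, we get
$\nabla^{\hat\phi}=\nabla^{(-\alpha)}$.

For $B,C\in\Md_h$, the vector fields $(d\ell_{\alpha})^{-1}B$ and
$(d\ell_{-\alpha})^{-1}C$ are parallel for $\nabla^{(\alpha)}$ and
$\nabla^{(-\alpha)}$, respectively. By (\ref{eq:dual}), their inner product is
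constant, hence equal to $\lambda^{\phi}_I(B,C)$. Properties (a) and (b) give
$\lambda^{\phi}_I(B,B)=\Tr B^2$, so this constant is $\Tr BC$. This is the
equality $\lambda^{\phi}=\lambda^{(\alpha)}$.
\end{proof}

\end{document}
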